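\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Generic injectivity of the ramified Prym map]{A simpler proof of the generic injectivity of the ramified Prym map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naranjo and Ortega completed the generic Torelli theorem for double coverings of genus $g$ curves with $r>0$ branch points by proving two results: a reconstruction of the covering from the base locus of the Prym polarization when $r$ is large, and the generic injectivity of the Prym map when $g=5$, $r=2$. We give simpler proofs of both. The reconstruction, for every covering with $r\ge 6$, is reduced to Clifford's theorem and the classical Torelli theorem. For $g=5$, $r=2$ we use neither cubic threefolds nor the structure of the \'etale Prym map. We show instead that the Prym map is an immersion in codimension one, and apply the slope inequality on complete curves along which only the branch points move.
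\end{abstract}

\maketitle

By a theorem of Friedman--Smith and Kanev (\cite{fs}, \cite{ka}), a general \'etale double covering of a curve of genus at least $7$ is determined by its Prym variety. The same question for ramified coverings has also been answered, the last cases being those treated by Naranjo and Ortega in \cite{no}. The purpose of this note is to prove their two Torelli theorems with simpler tools.

We work over $\mathbb C$. A double covering $\pi:D\to C$ of a smooth projective curve of genus $g\ge1$, branched at $r>0$ points, corresponds to a triple $(C,\eta,B)$, where $B\in|\eta^2|$ is the reduced branch divisor and $\pi_*\cO_D=\cO_C\oplus\eta^{-1}$. Let $\cR_{g,r}$ be the moduli space of these triples, and write $\sigma$ for the involution of $D$. The Prym variety $P=\Ker\Nm_\pi\subset JD$ has dimension $g-1+\frac r2$. It inherits a polarization $\Xi$ of type $\delta=(1,\dots,1,2,\dots,2)$, with $g$ entries equal to $2$. This defines the Prym map
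\[
\cP_{g,r}:\cR_{g,r}\longrightarrow\cA^\delta_{g-1+\frac r2}.
\]
Put $L=\omega_C\otimes\eta$. The cotangent space of $P$ is the space $V=H^0(C,L)$ of anti-invariant holomorphic forms on $D$, and the codifferential of $\cP_{g,r}$ is the multiplication map (\cite[Proposition 4.1]{lo})
\[
\mu:\Sym^2V\longrightarrow H^0(C,L^2)=H^0(C,\omega_C^2(B)).
\]
The dimension of the source of $\cP_{g,r}$ is at most that of the target exactly when $r\ge6$, or $r=4$ and $g\ge3$, or $r=2$ and $g\ge5$. In this range $\mu$ is surjective for a general covering (\cite[\S2.1]{mp}). After the work of Nagaraj--Ramanan, Marcucci--Pirola and Marcucci--Naranjo (\cite{nr}, \cite{mp}, \cite{mn}), the degree of the map onto its image was unknown in two cases:
\begin{enumerate}
\item[(a)] $g=2$, $r=6$;
\item[(b)] $g=5$, $r=2$.
\end{enumerate}
Case (a) is contained in the following statement (Theorem \ref{constructive}).

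\begin{thm}\label{intro1}
If $r\ge6$, every covering in $\cR_{g,r}$ can be reconstructed from the base locus of $|\Xi|$ in its polarized Prym variety. In particular $\cP_{g,r}$ is injective.
\end{thm}

This was proved in \cite{no} for general coverings with $r\ge\max\{6,\frac23(g+2)\}$. Ikeda \cite{ik} then obtained injectivity for $g=1$, and Naranjo and Ortega \cite{no2} proved the full statement. Theirs is the simplest proof we know, and we keep its plan, which is to show that a quotient of the base locus is birational to a symmetric product of $D$. That proof imports two substantial results. One is the description of the base locus, obtained in \cite{no} from the theta map on the moduli space of rank two bundles, with a separate argument in genus one. The other is the extended Torelli theorem of Martens \cite{mar}. We replace the first by a dimension count valid in every genus, and the second by a remark on Hermitian forms.

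Section 2 treats case (b) (Theorem \ref{injective}).

\begin{thm}\label{intro2}
The map $\cP_{5,2}:\cR_{5,2}\to\cA_5$ is generically injective.
\end{thm}

The only earlier proof we know is the one in \cite{no}. It regards $\cR_{5,2}$ as a boundary divisor of the space of \'etale coverings of genus $6$ curves, and computes a local degree along the intermediate Jacobians of cubic threefolds. It rests on the Donagi--Smith description of the blown-up Prym map over that locus \cite{ds}, and on the geometry of the Fano surface of lines.

Our argument uses none of this. Up to codimension two, the Prym map is a proper immersion, so the relation ``having the same Prym variety'' is an \'etale correspondence. It therefore preserves the canonical class, as well as the Hodge class of the Prym variety. A combination of these two classes is the pullback of $10\lambda-\delta_0$ from $\overline{\cM}_5$. Since a family of genus $5$ curves has slope less than $10$, the correspondence must preserve the fibres of $\cR_{5,2}\to\cM_5$. Moving one branch point then identifies the two coverings.

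Together with the earlier results, the two theorems give the complete statement.

\begin{thm}
Let $g\ge 1$, $r>0$ and $\dim\cR_{g,r}\le\dim\cA^\delta_{g-1+\frac r2}$. Then $\cP_{g,r}$ has degree $3$ if $(g,r)=(3,4)$, and is generically injective otherwise.
\end{thm}

Here the remaining cases are quoted, as they are in \cite{no}. Generic injectivity for $r=4$, $g\ge4$ and for $r=2$, $g\ge6$ is in \cite{nr} and \cite[Theorem 1.1]{mp}, and the degree of $\cP_{3,4}$ is computed in \cite{nr} and \cite{bcv}. None of these Torelli theorems is used below. We do not discuss the rationality of $\cR_{2,6}$, an independent result of Verra appended to \cite{no}.

\section{A constructive Torelli theorem for $r\ge6$}

Let $Bs\subset P$ be the base locus of $|\Xi|$, with its reduced structure. The polarization determines it up to translation. It is invariant under the kernel $K(\Xi)$ of the isogeny $P\to P^\vee$ defined by $\Xi$. In this section we prove:

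\begin{thm}\label{constructive}
Let $g\ge1$ and $r\ge6$. Every covering $\pi:D\to C$ in $\cR_{g,r}$ can be reconstructed, up to isomorphism, from $Bs\subset P$ and the action of $K(\Xi)$.
\end{thm}

Put $k=\frac r2-2\ge1$, so that $g(D)=2g+k+1$. We shall see that $Bs/K(\Xi)$ is birational to $D^{(k)}$. Its Albanese variety is then $JD$, and integration of $k$-forms gives the principal polarization.

We begin with a special case of a theorem of Raynaud \cite[Proposition 1.6.2]{ray}, which follows from a standard count of subbundles.

\begin{lem}\label{ranktwo}
Let $E$ be a rank two bundle on $C$ with $\det E=\omega_C$. Then $h^0(E\otimes\alpha)>0$ for all $\alpha\in JC$ if and only if $\Hom(A,E)\ne0$ for some $A\in\Pic^g(C)$.
\end{lem}

\begin{proof}
The condition is sufficient because every line bundle of degree $g$ is effective. Suppose it fails. A nonzero section of $E\otimes\alpha$ then gives a line subbundle $A\cong\alpha^{-1}(G)$ of $E$, with $G$ effective of some degree $a\le g-1$.

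The line subbundles of degree $a$ form an open subset of a Quot scheme, with tangent space $\Hom(A,E/A)=H^0(\omega_C\otimes A^{-2})$ at $A$. By Clifford's theorem this space has dimension at most $g-1-a$, unless $\omega_C\otimes A^{-2}$ is trivial, canonical, or a multiple of a hyperelliptic pencil. The exceptions concern finitely many points of $\Pic^a(C)$. So the classes of these subbundles form a subset of $\Pic^a(C)$ of dimension at most $g-1-a$. Hence the bundles $\alpha=A^{-1}(G)$ depend on at most $g-1$ parameters and do not fill $JC$.
\end{proof}

The subvarieties $P$ and $\pi^*JC$ of $JD$ are complementary, so $K(\Xi)=P\cap\pi^*JC$ (\cite[\S12.1]{bl}). We identify $P$ with its translate
\[
P^{can}=\Nm_\pi^{-1}(L)\subset\Pic^{2g+k}(D).
\]
For $\cO(\Xi)$ we take the restriction of $\cO(\Theta)$, where $\Theta$ is the divisor of effective line bundles.

\begin{prop}[{\cite[Proposition 1.6]{no}}]\label{baselocus}
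A point $M\in P^{can}$ lies in $Bs$ if and only if $M\cong(\pi^*A)(F)$ with $A\in\Pic^g(C)$ and $F\in D^{(k)}$.
\end{prop}

\begin{proof}
We first recall an argument of Mumford \cite[p.~334]{mu}. Since $P$ and $\pi^*JC$ are orthogonal, the translates of $\Theta$ by points of $\pi^*JC$ restrict to sections of $\cO(\Xi)$, defined up to scalars. These sections are not all zero, because $P+\pi^*JC=JD$. They are permuted by $K(\Xi)\subset\pi^*JC$. The theta group acts irreducibly on $H^0(\cO(\Xi))$ (\cite[\S6.4]{bl}), so they span this space.

Thus $M\in Bs$ if and only if $h^0(M\otimes\pi^*\alpha)=h^0(\pi_*M\otimes\alpha)$ is positive for all $\alpha\in JC$. As $\det\pi_*M=L\otimes\eta^{-1}=\omega_C$, we conclude by Lemma \ref{ranktwo} and the adjunction $\Hom(A,\pi_*M)=\Hom(\pi^*A,M)$.
\end{proof}

Consider the map
\[
\beta:D^{(k)}\longrightarrow\Pic^{2g+k}(D)/\pi^*JC=P^{can}/K(\Xi),\qquad F\mapsto[(\pi^*A)(F)],
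\]
which does not depend on the choice of $A\in\Pic^g(C)$.

\begin{prop}[{cf.\ \cite[\S3]{no2}}]\label{birational}
The map $\beta$ is birational onto $Bs/K(\Xi)$.
\end{prop}

\begin{proof}
The image is $Bs/K(\Xi)$ by Proposition \ref{baselocus}. Suppose that $\beta(F)=\beta(F')$, where $F$ is disjoint from $\sigma F$. Then $F'-F$ is the divisor of a rational section $s$ of $\pi^*\alpha$, for some $\alpha\in JC$. The difference $s-\sigma^*s$ is a regular anti-invariant section of $\pi^*(\alpha(\pi_*F))$, that is, a section of $\alpha(\pi_*F)\otimes\eta^{-1}$. This bundle has degree $-2$, so $s=\sigma^*s$. The poles of $s$ therefore lie in $F\cap\sigma F=\emptyset$, and $F'=F$.
\end{proof}

The last step is a variant of Ran's idea \cite{ran} of proving Martens' theorem cohomologically.

\begin{proof}[Proof of Theorem \ref{constructive}]
Let $X$ be a desingularization of $Bs/K(\Xi)$. By Proposition \ref{birational} we have $\Alb X=JD$ and $H^0(X,\Omega^1_X)=H^0(D,\omega_D)$. The principal polarization of $JD$ is determined by the Hermitian form $H(\varphi,\varphi')=i\int_D\varphi\wedge\overline{\varphi'}$. Pulling back to $D^k$ and expanding, we find
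\[
i^{k^2}\int_X\varphi_1\wedge\dots\wedge\varphi_k\wedge\overline{\varphi'_1}\wedge\dots\wedge\overline{\varphi'_k}=\det\big(H(\varphi_a,\varphi'_b)\big)_{a,b}.
\]
So $X$ determines $\bigwedge^kH$. This in turn determines $H$. Indeed, let $H'$ be a positive Hermitian form with the same $k$-th exterior power. Any $k$ of the eigenvalues of $H'$ relative to $H$ have product $1$. Since $0<k<g(D)$, the eigenvalues are all equal, hence equal to $1$.

The map $X\to P/K(\Xi)$ induces on Albanese varieties the projection $JD\to JD/\pi^*JC$. We have thus recovered the polarized Jacobian $JD$ and its subvariety $\pi^*JC$. They determine the action of $\sigma$ on $JD$, which is $1$ on $\pi^*JC$ and $-1$ on its complement.

By the Torelli theorem, an isomorphism of polarized Jacobians is induced, up to sign, by an isomorphism of curves. Moreover an automorphism of a curve of genus at least $2$ is determined by its action on the Jacobian. So we recover the pair $(D,\sigma)$, and with it the covering $D\to D/\langle\sigma\rangle$.
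\end{proof}

\section{The case $g=5$, $r=2$}

In this section moduli spaces are regarded as stacks, so local statements refer to Kuranishi families and to the Siegel space. An immersion is a map with injective differential. The space $\cR=\cR_{5,2}$ has dimension $14$, and $\Xi$ is twice a principal polarization. For a point $p\in C$ we write $U_p\in V^*$ for the evaluation at $p$, which is defined up to a scalar. We view elements of $\Sym^2V$ as bilinear forms on $V^*$.

Let $\overline\cR$ be the compactification of $\cR$ by admissible double coverings of stable pointed curves $(C,B)$ (\cite[Ch.~XVI, \S5]{acg}). It is smooth and proper, and the locus where $C$ has $m$ nodes has codimension $m$. Call a node of $C$ \emph{ramified} if it has a single preimage in $D$. There the universal deformation of $D$ is $xy=t$, with $\sigma(x,y)=(-x,-y)$, so the node of $C$ has smoothing parameter $t^2$.

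Let $\Delta$ be the locus where $C$ is irreducible with exactly one node, and this node is ramified. Its points arise from coverings in $\cR_{4,4}$ by gluing two branch points. On the open set
\[
\cR^+=\cR\cup\Delta\subset\overline\cR
\]
the involution acts trivially on the toric part of $\Pic^0(D)$. So the Prym variety remains an abelian variety, as in \cite{be}, and $\cP_{5,2}$ extends to a morphism
\[
f:\cR^+\longrightarrow\cA_5.
\]
At a point of $\Delta$ the Prym variety is isogenous to that of the normalized covering, and the two have the same space $V$.

For fixed $C$, the tuples $(\eta,p_1,\dots,p_r)$ with $\eta^2\cong\cO_C(\sum p_i)$ form an \'etale covering of $C^r$. It is connected, because $H_1(C^r,\mathbb Z)\to H_1(JC,\mathbb Z)$ is onto. Hence $\Delta$ and the fibres of $\cR\to\cM_5$ are irreducible.

We first show that $f$ is an immersion in codimension one. In the interior we use the method of extensions of Green and Lazarsfeld \cite{gl}; similar arguments appear in \cite[\S2]{mp}.

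\begin{lem}\label{interior}
The locus in $\cR$ where $\mu$ is not surjective has dimension at most $12$.
\end{lem}

\begin{proof}
Coverings of hyperelliptic curves depend on $11$ parameters, so assume that $C$ is not hyperelliptic. By Serre duality, a nonzero linear form on $H^0(L^2)$ that vanishes on the image of $\mu$ defines a non-split extension
\[
0\to\eta^{-1}\to E\to L\to0
\]
with zero coboundary. Thus $h^0(E)=5$ and $\det E=\omega_C$. The Grassmannian of pencils in $H^0(E)$ has dimension $6>h^0(\omega_C)$, so it meets the projectivized kernel of $\bigwedge^2H^0(E)\to H^0(\omega_C)$. A pencil in this kernel generates a subsheaf of rank one. Saturating it, we obtain
\begin{equation}\label{ext}
0\to A\to E\to N\to0,\qquad h^0(A)\ge2,\quad N=\omega_C\otimes A^{-1}.
\end{equation}
The map $A\to L$ is nonzero because $h^0(\eta^{-1})=0$. It is not an isomorphism because the first extension does not split. Hence $\eta\otimes N$ is effective and $\deg N\ge0$. By Riemann--Roch, the inequality $h^0(A)+h^0(N)\ge5$ reads
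\[
2h^0(N)-\deg N=2h^0(A)-\deg A\ge1.
\]
So either $N$ is effective of degree at most $1$, or $h^0(N)\ge2$.

In the second case one of $A,N$ has degree at most $4$, and by Clifford's theorem it is a $g^1_3$. We may assume that it is $N$. Indeed, if $A$ is a $g^1_3$, then $h^0(N)=3$ and \eqref{ext} is exact on global sections. Its class in $H^0(N^2)^*$ therefore vanishes on the image of $\Sym^2H^0(N)\to H^0(N^2)$. This map is bijective, since both spaces have dimension $6$ and $|N|$ maps $C$ onto a plane quintic. So \eqref{ext} splits, and we exchange $A$ and $N$.

As $\eta\otimes N$ is effective, and every point of a trigonal curve lies in a divisor of its $g^1_3$, two possibilities remain.

(i) \emph{$C$ is not trigonal and $\eta\cong\cO_C(x+y-z)$ for some points $x,y,z$.} The divisors $2x+2y$ and $B+2z$ are distinct and linearly equivalent. Since $C$ has no pencil of degree less than $4$, they are fibres of a map $C\to\mathbb P^1$ of degree $4$. Its ramification divisor has degree $16$, and the fibre $2x+2y$ contributes at least $2$. So the map has at most $15$ branch points and depends on at most $12$ parameters. Both fibres are ramified, so the map determines $(\eta,B)$ up to finitely many choices.

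(ii) \emph{$C$ is trigonal and $\eta\otimes g^1_3$ is effective.} A theta divisor contains no coset of $JC[2]$, because the functions $\theta[\varepsilon](2z)$, with $\varepsilon$ a half-integer characteristic, span the base point free system $|4\Theta_C|$. So the condition defines a proper closed subset of the irreducible surface of coverings of $C$. Trigonal curves of genus $5$ have $11$ moduli, and we get at most $12$ parameters.
\end{proof}

\begin{rem}
The positive-dimensional fibres over cubic threefolds (\cite[\S2.2]{no2}) do consist of coverings of trigonal curves. These coverings are branched over the node of the plane quintic model, so they fill a locus of dimension only $11$.
\end{rem}

\begin{lem}\label{boundary}
The map $f$ is an immersion at a general point of $\Delta$.
\end{lem}

\begin{proof}
Since $\Delta$ is irreducible, it is enough to find one such point. Take a general covering in $\cR_{4,4}$. Its map $\mu$ is surjective (\cite[\S2.1]{mp}), from a space of dimension $15$ to one of dimension $13$. Choose $G\ne0$ in the kernel. The quadric $G$ contains the irreducible nondegenerate image of $C$ in $\mathbb P^4$, so it contains no hyperplane. On the other hand $h^0(L(-B))=1+h^0(\eta)=1$, so the four branch points span a hyperplane. Hence $G(U_a,U_b)\ne0$ for two distinct branch points $a,b$. Glue these two points.

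At the resulting point, $f|_\Delta$ has codifferential $\mu$. So it is an immersion, and $G$ annihilates the image of its differential. It remains to see that $G$ does not annihilate $df(\partial_t)$, where $t$ is the parameter of the family that replaces the node by $xy=t$ and leaves the rest of $D$ unchanged.

This is a classical computation (cf.\ \cite[Ch.~III]{fay}). Near the node, a family of anti-invariant forms with value $s$ at $t=0$ is
\[
\big(U_a(s)\,x-U_b(s)\,y+\text{terms of odd degree}\ge3\big)\,\frac{dx}x .
\]
For $t\ne0$, the vector $t\partial_t$ pairs with a quadratic differential $\varphi(x)(dx/x)^2$, up to a fixed nonzero factor, by taking the constant term of the Laurent series $\varphi$. For the differential defined by $G$ this term is $-2t\,G(U_a,U_b)+O(t^2)$. Dividing by $t$ and letting $t\to0$ gives the assertion.
\end{proof}

\begin{prop}\label{proper}
There is a closed subset $\Sigma\subset\cA_5$ such that $\dim f^{-1}(\Sigma)\le12$ and, with $W=\cR^+\setminus f^{-1}(\Sigma)$, the map $f:W\to\cA_5\setminus\Sigma$ is a proper immersion.
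\end{prop}

\begin{proof}
On coarse moduli spaces, take the closure of the graph of $f$ in $\overline\cR\times\cA_5$. Let $\Sigma_0\subset\cA_5$ be the image of the part lying over $\overline\cR\setminus\cR^+$. It is closed, and $f$ is proper over its complement.

A point $P_0\in\Sigma_0$ is the limit of the Prym varieties $P_t$ of a one-parameter family of smooth coverings, whose limit $D_0\to C_0$ is not in $\cR^+$. The isogeny $JC_t\times P_t\to JD_t$ extends to the semi-abelian limits. Comparing abelian parts, we see that $P_0$ is isogenous to the Prym variety of the normalization of $D_0\to C_0$. There are three cases.
\begin{enumerate}
\item The curve $C_0$ has at least two nodes. Such coverings depend on at most $12$ parameters.
\item It has one node, which is not ramified. The normalized covering does not change when we move a preimage of the node on a component of genus at least $3$. So it depends on at most $12$ parameters.
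\item It has one node, which is ramified and separating. Each component then contains one point of $B$, and the genera are $i$ and $5-i$ with $1\le i\le4$. So $P_0$ is isogenous to a member of $\cA_i\times\cA_{5-i}$, which has dimension at most $11$.
\end{enumerate}
Allowing for isogenies, $\Sigma_0$ lies in a countable union of subvarieties of dimension at most $12$. Hence $\dim\Sigma_0\le12$.

Let $\Sigma$ be the union of $\Sigma_0$ and the closure of the image of the locus where $f$ is not an immersion. That locus has dimension at most $12$ by Lemmas \ref{interior} and \ref{boundary}, and $f$ is quasi-finite outside it. So both $\Sigma$ and $f^{-1}(\Sigma)$ have dimension at most $12$.
\end{proof}

The fibre product $W\times_{\cA_5}W$ parametrizes pairs of coverings together with an isomorphism of their polarized Prym varieties. Let $Z$ be the union of its components of dimension $14$, with projections
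\[
u,u':Z\longrightarrow W.
\]
Locally the fibre product is the intersection of two smooth germs of hypersurfaces in the Siegel space, and it has dimension $14$ only where the two germs coincide. Therefore \emph{$u$ and $u'$ are proper and \'etale}.

To exploit this we need one relation between divisor classes (compare \cite[\S3]{bud}). Let $\lambda$ and $\delta_0$ be the pullbacks to $\cR^+$ of the Hodge and boundary classes of $\overline\cM_5$, so that $\delta_0=2\Delta$. Let $\lambda_P$ be the pullback by $f$ of the Hodge class of $\cA_5$.

\begin{lem}\label{class}
In $\Pic(\cR^+)\otimes\mathbb Q$ we have $2K_{\cR^+}-16\lambda_P=10\lambda-\delta_0$.
\end{lem}

\begin{proof}
Let $\omega$ be the relative dualizing class of the family of curves $C$. Let $\kappa$ and $\psi$ be the direct images of $\omega^2$ and of $\omega\cdot B=-B^2$. We use the standard formulas $\kappa=12\lambda-\delta_0$ and $K_{\overline\cM_{5,2}}=13\lambda+\psi-2\delta_0$, valid over the locus of irreducible curves (\cite[Ch.~XIII, \S7]{acg}). The map $\cR^+\to\overline\cM_{5,2}/S_2$ is simply ramified along $\Delta$ and \'etale elsewhere, so
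\[
K_{\cR^+}=13\lambda+\psi-3\Delta.
\]
The family of curves $D$ has Hodge class $\lambda+\lambda_P$, boundary class $\Delta$ and dualizing class $\pi^*(\omega+\frac12B)$. The first formula, applied to this family, gives $2\kappa+\frac32\psi=12(\lambda+\lambda_P)-\Delta$, that is,
\[
8\lambda_P=8\lambda+\psi-2\Delta.
\]
Hence $K_{\cR^+}-8\lambda_P=5\lambda-\Delta$.
\end{proof}

Let $z$ be a general point of a component of $Z$, and write
\[
u(z)=(C,\eta,p+q),\qquad u'(z)=(C',\eta',p'+q').
\]
Both $(C,p,q)$ and $(C',p',q')$ serve as local coordinates on $Z$ near $z$.

\begin{prop}\label{fibres}
Near $z$, the curve $C'$ depends only on $C$, and not on $p,q$.
\end{prop}

\begin{proof}
We use a familiar variant of Kodaira's construction of complete families \cite{ko}. Since $C$ is general and $\dim(\cR\setminus W)\le12=\dim\cM_5$, only finitely many pairs of points of $C$ are the branch locus of a covering outside $W$. The difference map $C\times C\to JC$ contracts the diagonal to $0$ and is an embedding elsewhere. Embed $JC$ in a projective space, and let $v$ be a general tangent vector to $C\times C$ at $(p,q)$. A general hyperplane containing the line defined by $v$ misses $0$ and the images of the finitely many pairs above. It cuts out a complete curve in $C\times C$ which is smooth at $(p,q)$, is tangent to $v$, and avoids these pairs and the diagonal.

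As $u$ is proper and \'etale, a finite cover $T$ of the component through $(p,q)$ lifts to a complete curve in $Z$ through $z$. The curve $C$ is constant along $T$, so $u^*(10\lambda-\delta_0)$ has degree $0$ on $T$. Now $u^*K_W=K_Z=u'^*K_W$ and $u^*\lambda_P=u'^*\lambda_P$. By Lemma \ref{class}, the family of curves $C'$ over $T$ therefore satisfies
\[
\deg\delta_0=10\deg\lambda .
\]
By the slope inequality of Cornalba--Harris and Xiao (\cite{ch}, \cite{xi}), in a complete one-parameter family of stable curves of genus $g$ with smooth general member, the boundary class has degree at most $(8+\frac4g)\deg\lambda$. Since $8+\frac45<10$ and $\deg\delta_0\ge0$, both degrees vanish. So all the curves $C'$ are smooth, and they are isomorphic because $\lambda$ is ample on $\cM_5$.

Thus the derivative of $C'$ in the direction $v$ is zero. As $z$ and $v$ are general, the proposition follows.
\end{proof}

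The rest of the argument is local. It combines a variation of a branch point in the manner of Rauch \cite{rau} with the use of the bicanonical curve, as in Royden's theorem \cite{roy}.

\begin{thm}\label{injective}
The map $\cP_{5,2}:\cR_{5,2}\to\cA_5$ is generically injective.
\end{thm}

\begin{proof}
A general covering and any second covering with the same Prym variety define a general point $z$ of some component of $Z$. So we have to show that $u(z)\cong u'(z)$. At all points near $z$ we have identifications
\[
V=H^0(L)=H^0(L'),\qquad T^*Z=H^0(\omega_C^2(B))=H^0(\omega_{C'}^2(B')).
\]
Under them the two multiplication maps become the same surjection $\mu$, the codifferential of $Z\to\cA_5$. By Proposition \ref{fibres}, the assignment $C\mapsto C'$ is a local isomorphism of Kuranishi spaces. Hence the second identification restricts to an isomorphism
\[
\ell:H^0(\omega_C^2)\longrightarrow H^0(\omega_{C'}^2)
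\]
of their cotangent spaces, and $\ell$ \emph{does not depend on $p,q$}.

The annihilator of $\mu^{-1}H^0(\omega_C^2)$ in $\Sym^2V^*$ is spanned by $U_p^2$ and $U_q^2$. The forms $U_p,U_q$ are independent, because $h^0(\eta)=0$. So, up to scalars, $U_p^2$ and $U_q^2$ are the only squares in this plane. The same holds for $C'$. After relabelling and rescaling, we thus have $U_p=U_{p'}$ and $U_q=U_{q'}$ near $z$. The tangent vector to $Z$ which moves only $p$ maps to a multiple of $U_p^2$. Hence the curves in $Z$ on which only $p$ moves are also the curves on which only $p'$ moves.

\medskip
\noindent{\bf Claim.} $H^0(L(-2p))=H^0(L'(-2p'))$ as subspaces of $V$.
\medskip

Let $w$ be a coordinate on $C$ centred at $p$. Move this branch point to $p_t=\{w=t\}$, keeping $C$ and $q$ fixed. Outside a small disc around $p$ the coverings $D_t$ are all identified. Fix a symplectic basis of $H_1(P,\mathbb Z)$. Given $s\in H^0(L(-p))$, let $s_t$ be the anti-invariant holomorphic form on $D_t$ with the same $a$-periods as $s$. Near $p$ we can write
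\[
s_t=\frac{h(w,t)\,dw}{\sqrt{w-t}},\qquad\text{so that}\qquad
\frac{\partial s_t}{\partial t}\Big|_{t=0}=\Big(h_t(w,0)+\frac{h(w,0)}{2w}\Big)\frac{dw}{\sqrt w},
\]
where $h$ is holomorphic and $h(0,0)=0$. The derivative is therefore an anti-invariant holomorphic form on all of $D$. Its $a$-periods vanish, so it is zero. This gives $h_t(0,0)=-\frac12h_w(0,0)$, and
\[
U_{p_t}(s_t)=h(t,t)=\tfrac12h_w(0,0)\,t+O(t^2).
\]
Thus $s\in H^0(L(-2p))$ if and only if $U_{p_t}(s_t)=O(t^2)$. This condition involves only the family of Prym varieties and the lines $\mathbb CU_{p_t}$, which are the same for both coverings. The claim follows.

\medskip
The subspaces $H^0(L(-2p))$, $H^0(L(-p))$ and $H^0(L(-q))$ of $V$ determine which quadrics contain the divisor $2p+q$. Since $L^2(-2p-q)=\omega_C^2(-p)$ and $\mu$ is surjective, we obtain
\[
\ell\big(H^0(\omega_C^2(-p))\big)=H^0(\omega_{C'}^2(-p')),
\]
and likewise for $q$. Now let $p$ vary, with $\ell$ fixed. The projectivity defined by $\ell$ carries an open piece of the bicanonical curve of $C$ into that of $C'$. It therefore induces an isomorphism $j:C\to C'$, with $j(B)=B'$. Moreover $j$ takes the divisor of any $\varphi\in H^0(\omega_C^2)$ to the divisor of $\ell(\varphi)$.

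Finally, choose $s\ne0$ in $H^0(L(-B))=H^0(L'(-B'))$. Its divisors on $C$ and $C'$ are $B+F$ and $B'+F'$, with $F\in|\omega_C\otimes\eta^{-1}|$ and $F'\in|\omega_{C'}\otimes\eta'^{-1}|$. As a holomorphic quadratic differential, $\mu(s^2)$ has divisor $B+2F$ on $C$ and $B'+2F'$ on $C'$. Hence $j(F)=F'$ and $j^*\eta'\cong\eta$. The two coverings are isomorphic.
\end{proof}

\end{document}
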